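\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\ad}{\op{ad}}
\newcommand{\Var}{\op{Var}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\SU}{\op{SU}}
\newcommand{\SO}{\op{SO}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
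\newcommand{\acou}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Cutoff for horizontal Brownian motions]{Heat trace asymptotics and cutoff for horizontal Brownian motions on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sublaplacian, heat trace, cutoff phenomenon, limit profile, compact Lie groups, hypoelliptic diffusions}
\subjclass[2020]{Primary 60B15, 58J35; Secondary 22E30, 35H10, 58J65}

\begin{abstract}
A proper closed subgroup $H$ of a compact simple Lie group $G$ determines a hypoelliptic diffusion on $G$, the horizontal lift of the Brownian motion of $G/H$. We describe its convergence to Haar measure when the rank of $G$ is large, with no assumption on $H$. We obtain: (i) a lower bound for the horizontal Laplacian in every irreducible representation, with constants independent of $G$ and $H$, which identifies the spectral gap; (ii) the asymptotics of the heat trace at the mixing time; (iii) cutoff in total variation at an explicit time, with a Gaussian limit profile on the classical matrix groups and on the spin groups. This extends M\'eliot's cutoff theorem for the bi-invariant Brownian motion, which is the case $H=\{1\}$, to a class of diffusions whose Bakry--\'Emery curvature is $-\infty$.
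\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a compact connected simple Lie group with a bi-invariant metric and let $H$ be a proper closed subgroup. Write $\fg=\fh\oplus\fm$ for the orthogonal splitting of the Lie algebra. The \emph{horizontal Laplacian} is the left-invariant operator $\Delta=-\sum X^{2}$, where $X$ ranges over an orthonormal basis of $\fm$. It is hypoelliptic, and it is elliptic only when $\fh=0$. The diffusion $(g_{t})$ with generator $-\Delta$ and $g_{0}=1$ is the \emph{horizontal Brownian motion}. For instance, when $G/H$ is a sphere, $g_{t}$ is an orthonormal frame carried by parallel transport along a Brownian path.

The law of $g_{t}$ has a smooth density $p_{t}$ with respect to the Haar probability measure, and its distance to equilibrium is
\begin{equation}
 d(t)=\tfrac12\int_{G}|p_{t}(g)-1|\,dg .
\end{equation}
A sequence of such diffusions has a \emph{cutoff} if $d(t)$ falls from nearly $1$ to nearly $0$ during an interval which is negligible compared with the time at which the fall occurs. The problem we address is whether this happens as the rank of $G$ goes to infinity, and at what time.

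The bi-invariant case $\fh=0$ is well understood. Saloff-Coste~\cite{SC1,SC2} found the order of the mixing time (see also the survey~\cite{SC3}), Chen and Saloff-Coste~\cite{CS} proved cutoff in $L^{p}$ for $p>1$, and M\'eliot~\cite{Me} proved cutoff in total variation on the classical groups and symmetric spaces. Like the work on random rotations and reflections~\cite{Ro,Po,HJ}, M\'eliot's proof uses explicit eigenvalues, which are available because the law is invariant under conjugation. More recently, Salez~\cite{Sa} showed that any diffusion with nonnegative Bakry--\'Emery curvature has a cutoff as soon as the product of its spectral gap and its mixing time diverges.

Neither result applies when $\fh\neq0$. The spectrum is then governed by the branching law from $G$ to $H$, and the curvature has no lower bound at all (see~\cite{BG}). To our knowledge, cutoff in total variation was not known even for the frame bundle of the sphere. In this paper we settle the problem for all subgroups $H$ at once. There are three main results:\smallskip

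- A lower bound for $\Delta$ in each irreducible representation, in terms of its lowest eigenvalue in the defining representation.\smallskip

- The asymptotics of the heat trace at the mixing time.\smallskip

- Cutoff in total variation, together with its location and its profile.\smallskip

The proofs use neither branching rules nor the classification of subgroups.

\subsection{Lower bounds for the horizontal Laplacian}
In large rank $\fg$ is classical. Unless otherwise stated, $G$ is one of the groups $\SU(N)$, $\SO(N)$, $\Sp(N/2)$, acting on $V=\C^{N}$, with the metric $|X|^{2}=\Tr X^{*}X$. We let $\tilde G$ be its simply connected cover. We set $\beta=1$ for $\SU(N)$ and $\beta=\frac12$ in the other two cases, and we put $D=2\beta N^{2}$.

Let $\Delta_{V}$ be the Hermitian $N\times N$ matrix by which $\Delta$ acts on $V$, and let $\gamma$ be its lowest eigenvalue. Depending on $H$, the order of magnitude of $\gamma$ can be anything from $1$ to $N$. For a dominant weight $\lambda$ we denote by $\pi_{\lambda}$ the corresponding representation, and by $m_{s}(\lambda)$, $1\le s\le N/2$, the number of columns of length $s$ of $\lambda$ (see Section~\ref{sec:groups}).

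\begin{theorem}\label{thm:eigen}
Let $N\geq36$ and $K=1000$. For every proper closed subgroup $H$ the following hold.\smallskip

1) For every dominant weight $\lambda$ of $\tilde G$ we have
\begin{equation}\label{eq:eigen}
 \pi_{\lambda}(\Delta)\geq\gamma\, b(\lambda),\qquad b(\lambda):=\sum_{1\le s\le N/2}\frac{s\,m_{s}(\lambda)}{1+Ks/N}.
\end{equation}

2) If $N\geq3K$, the spectral gap of $\Delta$ on $G$ and on $\tilde G$ is equal to $\gamma$.\smallskip

3) On $G$ we have $\sup p_{t}\le(1-e^{-\gamma t/K})^{-D}$ for all $t>0$.
\end{theorem}

Estimates of Lichnerowicz type for the first eigenvalue of a sublaplacian are known under curvature assumptions (e.g.,~\cite{BK,BeG}). Heat kernels of sublaplacians on a fixed compact group are studied in~\cite{BHY}. Here we need a bound in all representations simultaneously, which loses only a factor $1+O(s/N)$ on a column of length $s$.

The proof has two steps. First, we bound $\pi_{\lambda}(\Delta)$ from below by the trace over $\fm$ of the positive part of $\ad Y$, where $Y$ is conjugate to $\lambda$. This is a counterpart for compact groups of the positive trace in Melin's inequality~\cite{Mel}. Similar traces occur in the temperedness criterion of Benoist--Kobayashi~\cite{BeK}. The trace is a sum of cuts of a weighted graph with $N$ vertices. Second, we show that, because $\fh$ is a subalgebra, the weights of this graph satisfy a triangle inequality. This forces all the cuts to be large.

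\subsection{Heat trace asymptotics}
From now on limits are taken along an arbitrary sequence of pairs $(G,H)$ with $N\to\infty$, and times may depend on the pair. We define
\begin{equation}\label{eq:a}
 a(t)=\big(2\beta N\Tr e^{-2t\Delta_{V}}\big)^{1/2}.
\end{equation}
Thus $a(t)^{2}$ is the contribution of the linear functions to $\Tr e^{-2t\Delta}=\|p_{t}\|_{L^{2}}^{2}$. It turns out to determine the whole trace.

\begin{theorem}\label{thm:trace}
Suppose that $a(t)\to a\in(0,\infty)$. Then, on $G$ and on $\tilde G$, we have $\Tr e^{-2t\Delta}\to e^{a^{2}}$. Consequently,
\begin{equation}
 \|p_{t}-1\|_{L^{2}}^{2}=\|p_{2t}-1\|_{L^{\infty}}\longrightarrow e^{a^{2}}-1 .
\end{equation}
\end{theorem}

\subsection{Cutoff and limit profile}
Let $\Phi$ be the standard normal distribution function, and let $t_{*}$ be the solution of $a(t_{*})=1$.

\begin{theorem}\label{thm:cutoff}
Along any sequence of pairs $(G,H)$ with $N\to\infty$ the following hold.\smallskip

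1) On $G$ and on $\tilde G$ we have
\begin{equation}\label{eq:profile}
 \sup_{t>0}\Big|d(t)-\big(2\Phi(\tfrac12a(t))-1\big)\Big|\longrightarrow0 .
\end{equation}

2) We have $\gamma t_{*}=\log N+O(\log\log N)$.\smallskip

3) On any compact connected group with Lie algebra $\fg$, the diffusion generated by $-\Delta$ has a cutoff at time $t_{*}$ with window $1/\gamma$, that is,
\begin{equation}
 \lim_{u\to\infty}\liminf_{N\to\infty}d(t_{*}-u/\gamma)=1,\qquad
 \lim_{u\to\infty}\limsup_{N\to\infty}d(t_{*}+u/\gamma)=0 .
\end{equation}
\end{theorem}

In particular, every sequence of horizontal Brownian motions on compact simple Lie groups of diverging rank has a cutoff. The same holds along the Riemannian metrics which approximate the horizontal structure (Proposition~\ref{prop:riem}). We do not treat left-invariant distributions other than orthogonal complements of subalgebras.

Bounding the distance to equilibrium by a sum over representations goes back to Diaconis--Shahshahani~\cite{DS}, and the extraction of a limit profile from the small representations appears in the work of Teyssier~\cite{Te}. In our setting we have no formula for the Fourier coefficients of $p_{t}$. We prove instead a sharp upper bound for $\|p_{t}\|_{L^{2}}$ and a central limit theorem for a single linear function $F$. Together they force $p_{t}$ to be close to $\exp(aF-a^{2}/2)$.

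\subsection{Cutoff and parallel transport}
The cutoff time depends only on the matrix $\Delta_{V}$, so it is easy to compute. For the sphere we obtain:

\begin{theorem}\label{thm:sphere}
Let $g_{t}\in\SO(N)$ be an oriented orthonormal frame transported in parallel along the standard Brownian motion of the unit sphere $S^{N-1}$. Then, for every $c\in\R$,
\begin{equation}
 \lim_{N\to\infty}d(2\log N+c)=2\Phi(\tfrac12e^{-c/2})-1 .
\end{equation}
\end{theorem}

The base point mixes at time $N^{-1}\log N$ (see~\cite{SC1,Me}), so the frame takes $2N$ times longer.

\subsection{Organization of the paper}
Sections~\ref{sec:groups} and~\ref{sec:laplacian} contain the background on classical groups and horizontal Laplacians. Theorem~\ref{thm:eigen} is proved in Section~\ref{sec:lower}. In Section~\ref{sec:trace} we bound the heat trace from above, and in Section~\ref{sec:clt} we prove the central limit theorem. Theorems~\ref{thm:trace} and~\ref{thm:cutoff} are deduced in Section~\ref{sec:cutoff}. Section~\ref{sec:examples} deals with examples, including Theorem~\ref{thm:sphere}.

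\section{Classical groups and their representations}\label{sec:groups}
In this section we set up a notation which covers the three classical series together. We assume $N\geq36$ throughout the paper, and we refer to~\cite{Kn} for highest weight theory.

\subsection{The defining representation}
We endow $\op{End}V$ with the Hermitian product $\acou XY=\Tr X^{*}Y$. Its norm is denoted by $|\cdot|$, and the operator norm by $\|\cdot\|$. If $\fa\subset\fg$ is a real subspace, $P_{\fa}$ is the orthogonal projection of $\op{End}V$ onto $\fa_{\C}$, and $\Delta_{\fa}=-\sum X^{2}$, the sum being over an orthonormal basis of $\fa$. For $u\in V$ and an orthonormal basis $(e_{j})$ of $V$ we have
\begin{equation}\label{eq:row}
 \acou{u}{\Delta_{\fa}u}=\sum_{X}|Xu|^{2}=\sum_{j}|P_{\fa}(e_{j}u^{*})|^{2}.
\end{equation}

Let $\epsilon=0,-1,1$ for $\SU$, $\SO$, $\Sp$ respectively. In the last two cases $G$ commutes with an antiunitary map $J$ of $V$ such that $J^{2}=-\epsilon$, and $P_{\fg}=\frac12(1+\sigma)$, where $\sigma(M)=-JM^{*}J^{-1}$. The map $\sigma$ is an isometric involutive automorphism of the complex Lie algebra $\op{End}V$, and $\sigma(vu^{*})=-(Ju)(Jv)^{*}$. Hence, for unit vectors $u$ and $v$,
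\begin{equation}\label{eq:Pg}
 |P_{\fg}(vu^{*})|^{2}=
 \begin{cases}
 1-\frac1N|\acou uv|^{2}&\text{for $\SU$},\\
 \frac12+\frac\epsilon2|\acou{v}{Ju}|^{2}&\text{for $\SO$ and $\Sp$}.
 \end{cases}
\end{equation}
Conditions involving $J$ are to be ignored in the case of $\SU(N)$. By~(\ref{eq:row}) the Casimir operator $\Delta_{\fg}$ acts on $V$ as a scalar $c_{0}$, equal to $N-\frac1N$ or $\frac12(N+\epsilon)$. In all cases $c_{0}\le\beta N+\frac\epsilon2$.

Let $\cA$ be the real algebra of matrices commuting with $J$, with the scalar product $(A,B)=\Re\Tr A^{*}B$. Its real dimension is $D$. Schur's orthogonality relations give
\begin{equation}\label{eq:schur}
 \int_{G}|\Tr B^{*}g|^{2}dg=\frac{|B|^{2}}{N},\qquad
 \int_{G}(g,B)^{2}dg=\frac{|B|^{2}}{2\beta N},\qquad B\in\cA .
\end{equation}
We let $\cL$ be the space of $\R$-linear maps $\cA\to\C$. Under right translations it is the sum of $N$ copies of $V\oplus V^{*}$ for $\SU(N)$, and of $N$ copies of $V$ otherwise.

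\subsection{Adapted bases and cuts}
We write $i^{*}=N+1-i$ and $r=\lfloor N/2\rfloor$.

\begin{definition}
An orthonormal basis $(e_{i})$ of $V$ is adapted if $Je_{i}\in\C e_{i^{*}}$ for all $i$. Given such a basis and $S,T\subset\{1,\ldots,N\}$, we set $E_{ij}=e_{i}e_{j}^{*}$ and
\begin{equation}
 w_{\fa}(i,j)=|P_{\fa}E_{ij}|^{2},\qquad w_{\fa}(S,T)=\sum_{i\in S,\,j\in T}w_{\fa}(i,j).
\end{equation}
\end{definition}

The weights $w_{\fa}$ are symmetric because $\fa_{\C}$ is stable under taking adjoints.

Let $Y\in i\fg$ have eigenvalues $y_{1}\geq\cdots\geq y_{N}$. Since $JY=-YJ$, there is an adapted basis with $Ye_{i}=y_{i}e_{i}$. The operator $\ad Y$ is selfadjoint on $\op{End}V$, with eigenvalue $y_{i}-y_{j}$ on $E_{ij}$. Writing $(\ad Y)_{+}$ for its positive part and $S_{j}=\{1,\ldots,j\}$, we get
\begin{equation}\label{eq:layers}
 \Tr\big(P_{\fa}(\ad Y)_{+}\big)=\sum_{j=1}^{N-1}(y_{j}-y_{j+1})\,w_{\fa}(S_{j},S_{j}^{c}).
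\end{equation}
For $1\le s\le r$ we define
\begin{equation}
 m_{s}(Y)=\sum_{\min(j,N-j)=s}(y_{j}-y_{j+1}),\qquad \deg Y=\sum_{s}s\,m_{s}(Y).
\end{equation}
By~(\ref{eq:Pg}), if $\min(j,N-j)=s$, then $w_{\fg}(S_{j},S_{j}^{c})=R(s):=\beta s(N-s)+\frac\epsilon2s$.

\subsection{Dominant weights}
Given a maximal abelian subalgebra $\ft\subset\fg$, we use the trace form to identify weights with elements of $i\ft$. For a dominant weight $\lambda$ we let $d_{\lambda}=\dim\pi_{\lambda}$. The operator $\pi_{\lambda}(\Delta_{\fg})$ is the scalar $c(\lambda)=|\lambda|^{2}+\acou{\lambda}{2\rho_{\fg}}$, where $2\rho_{\fg}$ is the sum of the positive roots. Thus, for any $Y$ conjugate to $\lambda$,
\begin{equation}\label{eq:casimir}
 c(\lambda)=|\lambda|^{2}+\Tr\big(P_{\fg}(\ad Y)_{+}\big)=|\lambda|^{2}+\sum_{s}R(s)m_{s}(\lambda).
\end{equation}

For $\SU(N)$ the gaps $y_{j}-y_{j+1}$ are the coordinates of $\lambda$ in the basis of fundamental weights. For $\SO$ and $\Sp$, the weight usually written $(\lambda_{1},\ldots,\lambda_{r})$ has eigenvalues $\pm\frac12\lambda_{i}$, together with $0$ if $N$ is odd. Then $m_{s}(\lambda)=|\lambda_{s}|-|\lambda_{s+1}|$, where $\lambda_{r+1}=0$.

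A \emph{column of length $s$} is a dominant weight of $G$ with $m_{s}=1$ and $m_{s'}=0$ for $s'\ne s$. There are at most two columns of length $s$, and each is the highest weight of a subrepresentation of $\Lambda^{s}V$ or $\Lambda^{s}V^{*}$.

\begin{lemma}\label{lem:weights}
1) A dominant weight $\lambda$ of $G$ is a sum of columns, $m_{s}(\lambda)$ of which have length $s$. Any other dominant weight of $\tilde G$ has the form $\lambda+\varpi$, where $\lambda$ is a dominant weight of $G=\SO(N)$, where $\varpi$ is one of at most two spin weights, and $m_{s}(\lambda+\varpi)=m_{s}(\lambda)+\frac12\delta_{sr}$.\smallskip

2) We have $d_{\lambda+\lambda'}\le d_{\lambda}d_{\lambda'}$. A column of length $s$ has dimension at most $\binom Ns$, and a spin weight has dimension at most $2^{N/2}$.\smallskip

3) The sum of the representations $d_{\lambda}\pi_{\lambda}$, over the dominant weights of $G$ of degree $k$, embeds in $\Sym^{k}\cL$. In particular, $\sum_{\deg\lambda=k}d_{\lambda}^{2}\le\binom{D+k-1}{k}$.\smallskip

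4) If $\lambda$ is a dominant weight of $G$ of degree $k\geq1$, then $c(\lambda)\geq c_{0}k-k^{2}$ and $c(\lambda)\geq N/3$.
\end{lemma}
\begin{proof}
Part 1) is read off from the description of the weights above. Part 2) holds because $\pi_{\lambda+\lambda'}\subset\pi_{\lambda}\otimes\pi_{\lambda'}$. It follows that a weight of degree $k$ occurs in a tensor product of $k$ factors $V$ or $V^{*}$. Its matrix coefficients are therefore restrictions to $G$ of homogeneous polynomials of degree $k$ on $\cA$, and complete reducibility gives 3). Finally, 4) follows from~(\ref{eq:casimir}), since $R(s)\geq c_{0}s-s^{2}$ and $R(s)\geq R(1)\geq N/3$ for $1\le s\le r$.
\end{proof}

\section{Horizontal Laplacians}\label{sec:laplacian}
We have $\Delta=\Delta_{\fm}=\Delta_{\fg}-\Delta_{\fh}$, a difference of two commuting operators (compare~\cite{BB}). Since $[\fh,\fm]\subset\fm$, the space $\fm+[\fm,\fm]$ is a nonzero ideal, so it is equal to $\fg$. By H\"ormander's theorem~\cite{Ho} the density $p_{t}$ exists and is smooth. The Peter--Weyl theorem gives
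\begin{equation}\label{eq:Z}
 \|p_{t}\|_{L^{2}}^{2}=p_{2t}(1)=\Tr e^{-2t\Delta}=\sum_{\lambda}d_{\lambda}\Tr e^{-2t\pi_{\lambda}(\Delta)} .
\end{equation}
The function $p_{t}-1$ is positive definite, so its modulus is largest at the identity. Both $d(t)$ and $\|p_{t}\|_{L^{2}}$ are nonincreasing in $t$.

The eigenvalues of $\Delta_{V}$ lie in $[\gamma,c_{0}]$. Let $W=\ker(\Delta_{V}-\gamma)$.

\begin{lemma}\label{lem:gamma}
We have $N-\dim W\le\gamma/\beta$ and $\gamma\geq\frac12$.
\end{lemma}
\begin{proof}
The matrix $\Delta_{V}$ commutes with $\fh$ and $J$, so $W$ is stable under both. Let $u\in W$ and $v\in W^{\perp}$ be unit vectors. Then $P_{\fh}(vu^{*})=0$, so $|P_{\fm}(vu^{*})|^{2}=\beta$ by~(\ref{eq:Pg}). Hence~(\ref{eq:row}) gives $\gamma\geq\beta\dim W^{\perp}$. This is the first assertion, and it implies the second if $W\neq V$.

If $W=V$, then $\gamma N=\Tr\Delta_{V}=n$, where $n=\dim\fm$. The group $G$ acts isometrically on $G/H$ with finite kernel, so $\frac12n(n+1)\geq\dim G\geq\frac12N(N-1)$ (see~\cite[Ch.~II]{Ko}). Thus $n\geq N-1$ and $\gamma\geq\frac12$.
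\end{proof}

\section{Lower bounds for the horizontal Laplacian}\label{sec:lower}
In this section we prove Theorem~\ref{thm:eigen}. We first reduce it to an estimate on cuts.

\begin{proposition}\label{prop:trplus}
Let $\lambda$ be a dominant weight of $\tilde G$. There is $Y\in i\fg$ conjugate to $\lambda$ such that
\begin{equation}
 \pi_{\lambda}(\Delta)\geq\Tr\big(P_{\fm}(\ad Y)_{+}\big).
\end{equation}
\end{proposition}
\begin{proof}
Choose $\ft$ containing a maximal abelian subalgebra $\ft_{\fh}$ of $\fh$. Fix positive roots $\alpha$ of $\fh$, with sum $2\rho_{\fh}\in i\ft_{\fh}$, and unit root vectors $Z_{\alpha}\in\fh_{\C}$. For every $Y\in i\fg$ we have $\acou{Y}{[Z_{\alpha},Z_{\alpha}^{*}]}=\acou{Z_{\alpha}}{[Y,Z_{\alpha}]}$. Taking $Y\in i\ft_{\fh}$ shows that $[Z_{\alpha},Z_{\alpha}^{*}]=\alpha$. The $Z_{\alpha}$ are orthonormal in $\fh_{\C}$, so for every $Y\in i\fg$,
\begin{equation}\label{eq:rho}
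 \acou{Y}{2\rho_{\fh}}=\sum_{\alpha>0}\acou{Z_{\alpha}}{(\ad Y)Z_{\alpha}}\le\Tr\big(P_{\fh}(\ad Y)_{+}\big).
\end{equation}

Now let $Y$ maximize $\acou{\cdot}{\rho_{\fh}}$ on the Weyl orbit of $\lambda$. Consider an irreducible $\fh$-submodule of $\pi_{\lambda}$. Its highest weight $\mu$ is the orthogonal projection onto $i\ft_{\fh}$ of a weight $\nu$ of $\pi_{\lambda}$, and $\nu$ lies in the convex hull of the Weyl orbit of $\lambda$. Hence $|\mu|\le|\lambda|$ and $\acou{\mu}{\rho_{\fh}}=\acou{\nu}{\rho_{\fh}}\le\acou{Y}{\rho_{\fh}}$. By~(\ref{eq:rho}), the operator $\Delta_{\fh}$ acts on this submodule as
\begin{equation}
 |\mu|^{2}+\acou{\mu}{2\rho_{\fh}}\le|\lambda|^{2}+\Tr\big(P_{\fh}(\ad Y)_{+}\big).
\end{equation}
Subtracting this from~(\ref{eq:casimir}) gives the result.
\end{proof}

The next lemma says that, when $S$ is small, almost all the weight attached to $S$ leaves $S$.

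\begin{lemma}\label{lem:cut}
For every adapted basis and every set $S$ with $s\le N/2$ elements,
\begin{equation}
 w_{\fm}(S,S^{c})\geq\frac{\gamma s}{1+Ks/N}.
\end{equation}
\end{lemma}
\begin{proof}
Write $w=w_{\fm}$ and $F_{ij}=P_{\fg}E_{ij}$, so that $|F_{ij}|\le1$ and $|P_{\fm}F_{ij}|^{2}=w(i,j)$. If $j\notin\{i,k,i^{*},k^{*}\}$, then
\begin{equation}\label{eq:bracket}
 [F_{ij},F_{jk}]=\beta(F_{ik}-\delta_{ik}F_{jj}).
\end{equation}
This is clear for $\SU(N)$. In the other cases $\sigma E_{jk}$ is a multiple of $E_{k^{*}j^{*}}$, which commutes with $E_{ij}$. The left-hand side is therefore $\frac14(1+\sigma)[E_{ij},E_{jk}]$, which gives~(\ref{eq:bracket}).

For $X,X'\in\fg_{\C}$ we have $[X,X']=[P_{\fh}X,P_{\fh}X']+[P_{\fm}X,X']+[P_{\fh}X,P_{\fm}X']$. The first term is in $\fh_{\C}$, so
\begin{equation}
 |P_{\fm}[X,X']|\le2|P_{\fm}X|\,|X'|+2|X|\,|P_{\fm}X'| .
\end{equation}
Together with~(\ref{eq:bracket}) this yields
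\begin{equation}\label{eq:triangle}
 |P_{\fm}(F_{ik}-\delta_{ik}F_{jj})|\le4w(i,j)^{1/2}+4w(k,j)^{1/2}.
\end{equation}

Let $i,k\in S$ and put $w_{i}=w(\{i\},S^{c})$. We average~(\ref{eq:triangle}) over $j\in S^{c}\setminus\{i^{*},k^{*}\}$, a set with $n\geq N/3$ elements. The average of the $E_{jj}$ has norm $n^{-1/2}$, so the Cauchy--Schwarz inequality gives
\[
 w(i,k)^{1/2}\le n^{-1/2}\big(4w_{i}^{1/2}+4w_{k}^{1/2}+\delta_{ik}\big).
\]
Hence $Nw(i,k)\le144(w_{i}+w_{k})+9\delta_{ik}$. Summing over $i,k\in S$ we get
\begin{equation}
 Nw(S,S)\le288\,s\,w(S,S^{c})+9s .
\end{equation}
On the other hand, (\ref{eq:row}) shows that $w(S,S)+w(S,S^{c})\geq\gamma s$. As $\gamma\geq\frac12$, it follows that
\begin{equation}
 (1+288s/N)\,w(S,S^{c})\geq\gamma s\,(1-18/N).
\end{equation}
For $N\geq36$ we have $(1-18/N)^{-1}\le1+36/N$, and $(1+288s/N)(1+36/N)\le1+612s/N$ when $s\geq1$. The lemma follows.
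\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Part 1) follows from Proposition~\ref{prop:trplus}, formula~(\ref{eq:layers}), and Lemma~\ref{lem:cut} applied to the smaller of the sets $S_{j}$ and $S_{j}^{c}$.

The function $s/(1+Ks/N)$ is increasing. If $N\geq3K$, it exceeds $\frac12$ at $s=1$, exceeds $1$ at $s=2$, and exceeds $2$ at $s=r$. By Lemma~\ref{lem:weights} we then have $b(\lambda)>1$ unless $\pi_{\lambda}$ is trivial, $V$ or $V^{*}$. On $V$ and $V^{*}$ the lowest eigenvalue is $\gamma$. This proves 2).

Finally, $b(\lambda)\geq K^{-1}\deg\lambda$. Thus~(\ref{eq:Z}) and Lemma~\ref{lem:weights} give $p_{t}(1)\le\sum_{k}\binom{D+k-1}{k}e^{-k\gamma t/K}$, which is 3).
\end{proof}

\section{Heat trace asymptotics}\label{sec:trace}
In this section $t$ is a sequence of times such that $a(t)\to a\in(0,\infty)$, and we set $x=e^{-2\gamma t}$. Constants $C$ may depend on $a$, but not on $(G,H)$, and inequalities are asserted for large $N$. From~(\ref{eq:a}) we have
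\begin{equation}\label{eq:ax}
 \max\Big(\frac{\dim W}{N}\,Dx,\ De^{-2c_{0}t}\Big)\le a(t)^{2}\le Dx .
\end{equation}

\begin{lemma}\label{lem:x}
1) We have $C^{-1}\le Dx\le C\log N$. In particular, $N^{-3}\le x\le N^{-1}$.\smallskip

2) If $\gamma=o(N)$, then $N^{-1}\dim W\to1$ and $Dx\to a^{2}$.\smallskip

3) For every $u\geq0$ we have $e^{u}a(t)\le a(t-u/\gamma)\le2e^{3u}a(t)$.
\end{lemma}
\begin{proof}
1) The lower bound follows from~(\ref{eq:ax}), and so does the upper bound when $\dim W\geq N/\log N$. Otherwise Lemma~\ref{lem:gamma} gives $\gamma\geq\beta N(1-1/\log N)$, so $c_{0}-\gamma\le CN/\log N$. The lower bound for $x$ gives $t\le CN^{-1}\log N$. Hence $x\le Ce^{-2c_{0}t}$, and $Dx\le C$ by~(\ref{eq:ax}).

2) This follows from Lemma~\ref{lem:gamma} and~(\ref{eq:ax}).

3) The first inequality holds because $\Delta_{V}\geq\gamma$. If $\gamma\geq\frac12\beta N$, the second holds because $\Delta_{V}\le c_{0}\le3\gamma$. Otherwise $\dim W\geq\frac12N$, and $a(t-u/\gamma)^{2}\le e^{2u}Dx\le2e^{2u}a(t)^{2}$.
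\end{proof}

\begin{proposition}\label{prop:upper}
On $G$ and on $\tilde G$ we have $\limsup\Tr e^{-2t\Delta}\le e^{a^{2}}$.
\end{proposition}
\begin{proof}
It is enough to deal with $\tilde G$. By Theorem~\ref{thm:eigen} the term of index $\lambda$ in~(\ref{eq:Z}) is at most $d_{\lambda}^{2}x^{b(\lambda)}$. We call a column \emph{short} if its length is at most $N/\log N$, and \emph{long} otherwise. Let $k_{0}=(\log N)^{2}$.\smallskip

\emph{Step 1: weights with only short columns.} If such a weight has degree $k$, then $b(\lambda)\geq k(1-K/\log N)$. Since $x\geq N^{-3}$, we get $x^{b(\lambda)}\le(e^{3K}x)^{k}$. By Lemma~\ref{lem:weights} and Lemma~\ref{lem:x}, the sum over these weights satisfies
\begin{equation}\label{eq:short}
 \sum2^{\deg\lambda}d_{\lambda}^{2}x^{b(\lambda)}\le(1-2e^{3K}x)^{-D}\le N^{C}.
\end{equation}
Those of degree greater than $k_{0}$ therefore contribute at most $2^{-k_{0}}N^{C}=o(1)$.\smallskip

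\emph{Step 2: long columns and spin weights.} If $\varpi$ is a long column of length $s$, then $d_{\varpi}\le(eN/s)^{s}$ and $b(\varpi)\geq s/K$. Thus
\begin{equation}
 d_{\varpi}^{2}x^{b(\varpi)}\le(e\log N)^{2s}N^{-s/K}\le e^{-s}.
\end{equation}
For a spin weight the same quantity is at most $2^{N}N^{-r/(2K)}\le e^{-N}$. In the decomposition of Lemma~\ref{lem:weights} the function $b$ is additive and the dimension is submultiplicative. Using~(\ref{eq:short}), the weights containing a long column or a spin weight contribute at most
\begin{equation}
 N^{C}\Big((1+2e^{-N})\prod_{s>N/\log N}(1-e^{-s})^{-2}-1\Big)=o(1).
\end{equation}

\emph{Step 3: small degree.} Let $Z_{k}$ be the contribution to~(\ref{eq:Z}) of the dominant weights of $G$ of degree $k$. It remains to show that $\sum_{k\le k_{0}}Z_{k}\le e^{a^{2}}+o(1)$. By passing to subsequences we may treat the cases $\gamma\le\sqrt N$ and $\gamma>\sqrt N$ separately.

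Suppose that $\gamma\le\sqrt N$. In degree $k\le k_{0}$ we have $b(\lambda)\geq k-Kk_{0}^{2}/N$, so $x^{b(\lambda)}\le(1+o(1))x^{k}$ uniformly. The sum is then at most $(1+o(1))(1-x)^{-D}$, which tends to $e^{a^{2}}$ by Lemma~\ref{lem:x}.

Suppose now that $\gamma>\sqrt N$. Then $t\le CN^{-1/2}\log N$, so $tk_{0}^{2}\to0$. Parts 3) and 4) of Lemma~\ref{lem:weights} give
\begin{equation}\label{eq:Zk}
 Z_{k}\le e^{-2t(c_{0}k-k^{2})}\Tr_{\Sym^{k}\cL}e^{2t\Delta_{\fh}} .
\end{equation}
Consider a tensor product of $k$ irreducible $\fh$-submodules of $\cL$, with highest weights $\mu_{1},\ldots,\mu_{k}$. These are projections of weights of $V$ or $V^{*}$, so they have norm at most $1$. The largest eigenvalue of $\Delta_{\fh}$ on the tensor product is the one attached to $\mu_{1}+\cdots+\mu_{k}$. It exceeds the sum of the eigenvalues on the factors by $\sum_{i\neq j}\acou{\mu_{i}}{\mu_{j}}\le k^{2}$.

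On $\cL^{\otimes k}$ we thus have $\Delta_{\fh}\le k^{2}+\sum_{i}\Delta_{\fh}^{(i)}$, where $\Delta_{\fh}^{(i)}$ acts on the $i$th factor. The two sides commute and preserve $\Sym^{k}\cL$. Since $\Delta_{\fh}=c_{0}-\Delta$ on $\cL$, we deduce from~(\ref{eq:Zk}) that
\begin{equation}
 Z_{k}\le e^{4tk^{2}}\Tr\Sym^{k}Q,\qquad Q=e^{-2t\Delta}|_{\cL}.
\end{equation}
We have $\Tr Q=a(t)^{2}$ and $0\le Q\le x$. Therefore,
\begin{equation}
 \sum_{k\le k_{0}}Z_{k}\le e^{4tk_{0}^{2}}\det(1-Q)^{-1}\le\exp\Big(4tk_{0}^{2}+\frac{a(t)^{2}}{1-x}\Big)\longrightarrow e^{a^{2}} .
\end{equation}
This proves the proposition.
\end{proof}

\section{Gaussian limits for linear functions}\label{sec:clt}
We keep the assumption $a(t)\to a\in(0,\infty)$ and we define
\begin{equation}
 F(g)=\sqrt{2\beta N}\,(g,B),\qquad B=\frac{e^{-t\Delta_{V}}}{|e^{-t\Delta_{V}}|}\in\cA .
\end{equation}

\begin{proposition}\label{prop:clt}
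The law of $F(g_{t})$ converges to $\cN(a,1)$, and the law of $F$ under Haar measure converges to $\cN(0,1)$.
\end{proposition}

\begin{remark}
For Haar measure, results of this kind are classical (see~\cite{DDN,Mec}). The argument below treats both cases together.
\end{remark}

\begin{proof}
We run the diffusion either from the identity or from Haar measure, and we set $a'=a$ or $a'=0$ accordingly. For $0\le s\le t$ let $B_{s}=Be^{-(t-s)\Delta_{V}}$, so that $|B_{s}|\le e^{-\gamma(t-s)}$. The operator $\Delta$ maps the function $(\cdot,A)$ to $(\cdot,A\Delta_{V})$. Hence $M_{s}=\sqrt{2\beta N}(g_{s},B_{s})$ is a continuous martingale with $M_{t}=F(g_{t})$, and
\begin{equation}\label{eq:q}
 d\langle M\rangle_{s}=2q_{s}(g_{s})\,ds,\qquad q_{s}(g)=2\beta N\sum_{X}(gX,B_{s})^{2}=2\beta N\,|\Pi(g^{*}B_{s})|^{2}.
\end{equation}
Here $X$ ranges over an orthonormal basis of $\fm$, and $\Pi$ is the orthogonal projection of $\cA$ onto $\fm$.

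Fix $u>0$ and put $\tau=t-u/\gamma$. By Lemma~\ref{lem:x} we have $\tau>0$ for large $N$, and $a(\tau)$ stays in a compact subset of $(0,\infty)$. Applying Proposition~\ref{prop:upper} along subsequences, we see that the density of $g_{s}$ has $L^{2}$-norm at most a constant $C_{u}$, for all $s\geq\tau$ and all large $N$.\smallskip

\emph{Step 1: the quadratic variation on $[\tau,t]$.} By~(\ref{eq:schur}) the Haar mean of $q_{s}$ is
\begin{equation}
 \bar q_{s}=\sum_{X}|B_{s}X^{*}|^{2}=\Tr(B_{s}\Delta_{V}B_{s})=\tfrac12\tfrac{d}{ds}|B_{s}|^{2}.
\end{equation}
The derivative of $q_{s}$ along a unit vector of $\fg$ has modulus at most $4\beta N|\Pi(g^{*}B_{s})|\,\|B_{s}\|$. Thus $|\nabla q_{s}|^{2}\le8\beta N\|B\|^{2}q_{s}$. The spectral gap of $\Delta_{\fg}$ on $G$ is at least $N/3$ by Lemma~\ref{lem:weights}, so the Haar variance of $q_{s}$ is at most $24\|B\|^{2}\bar q_{s}$. Two applications of the Cauchy--Schwarz inequality give
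\begin{equation}
 \E\Big|\langle M\rangle_{t}-\langle M\rangle_{\tau}-(1-|B_{\tau}|^{2})\Big|\le10C_{u}\|B\|\int_{\tau}^{t}\bar q_{s}^{1/2}ds\le10C_{u}\|B\|\sqrt{u/\gamma}.
\end{equation}
We have $\gamma\geq\frac12$, and $\|B\|^{2}=Dx/(Na(t)^{2})\to0$ by Lemma~\ref{lem:x}. Hence
\begin{equation}\label{eq:qv}
 \limsup_{N\to\infty}\E\big|\langle M\rangle_{t}-\langle M\rangle_{\tau}-1\big|\le e^{-2u}.
\end{equation}

\emph{Step 2: the value at time $\tau$.} After passing to a subsequence, which does not depend on $u$, we may assume that either $\gamma\geq\delta N$ for some $\delta>0$, or $\gamma=o(N)$. We claim that there is a constant $C'$, independent of $u$, such that
\begin{equation}\label{eq:start}
 \limsup_{N\to\infty}\E|M_{\tau}-a'|\le C'e^{-u}.
\end{equation}
For the stationary diffusion this is clear, since $\E M_{\tau}^{2}=|B_{\tau}|^{2}$. Let us now assume $g_{0}=1$, so that $M_{0}=a(t)$.

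If $\gamma\geq\delta N$, we use the bound $q_{s}\le2\beta N|B_{s}|^{2}$. It gives $\Var M_{\tau}=\E\langle M\rangle_{\tau}\le2\delta^{-1}e^{-2u}$, and~(\ref{eq:start}) follows.

If $\gamma=o(N)$, then $N^{-1}\dim W\to1$, and so $|B_{\tau}-e^{-u}N^{-1/2}I|\to0$. Let $f(g)=\sqrt{2\beta}\,\Re\Tr g$. By~(\ref{eq:schur}) and the $L^{2}$-bound on the density of $g_{\tau}$ we have
\begin{equation}\label{eq:Mf}
 \E|M_{\tau}-e^{-u}f(g_{\tau})|\longrightarrow0.
\end{equation}
Put $y=e^{-2\gamma\tau}$. Lemma~\ref{lem:x} gives $Dy\to e^{2u}a^{2}$, and therefore
\begin{equation}
 \E f(g_{\tau})=\sqrt{2\beta}\,\Tr e^{-\tau\Delta_{V}}\longrightarrow e^{u}a .
\end{equation}
The function $f^{2}$ is the character of $V\otimes V$ for $\SO$ and $\Sp$, and half the character of $(V\oplus V^{*})^{\otimes2}$ for $\SU$. In each case $f^{2}=1+\sum n_{\lambda}\Tr\pi_{\lambda}$, where the weights $\lambda$ have degree $2$, the $n_{\lambda}$ are nonnegative, and $\sum n_{\lambda}d_{\lambda}\le D$. For these weights $b(\lambda)\geq2(1-2K/N)$, so Theorem~\ref{thm:eigen} gives
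\begin{equation}
 \E f(g_{\tau})^{2}\le1+Dy^{1-2K/N}\longrightarrow1+e^{2u}a^{2}.
\end{equation}
Hence $\limsup\Var f(g_{\tau})\le1$. Together with~(\ref{eq:Mf}) this proves~(\ref{eq:start}).\smallskip

\emph{Step 3: conclusion.} By the Dambis--Dubins--Schwarz theorem~\cite[Ch.~V]{RY} there is, on an enlargement of the probability space, a standard Brownian motion $\omega$ such that $M_{t}-M_{\tau}=\omega(\langle M\rangle_{t}-\langle M\rangle_{\tau})$. It follows from~(\ref{eq:qv}), (\ref{eq:start}) and the continuity of Brownian paths that, for every $\eta>0$,
\begin{equation}
 \lim_{u\to\infty}\limsup_{N\to\infty}\bP\big(|M_{t}-a'-\omega(1)|>\eta\big)=0 .
\end{equation}
The law of $M_{t}$ does not depend on $u$, and that of $\omega(1)$ is $\cN(0,1)$. Thus $M_{t}$ converges in law to $\cN(a',1)$. Every subsequence has a further subsequence to which the argument applies, so the proposition is proved.
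\end{proof}

\section{Cutoff and limit profile}\label{sec:cutoff}
We now combine the two preceding sections.

\begin{proof}[Proof of Theorems~\ref{thm:trace} and~\ref{thm:cutoff}]
We work on $G$ or on $\tilde G$, pulling back $F$ in the second case. Suppose first that $a(t)\to a\in(0,\infty)$. Let $\xi$ be a standard normal variable. Let $\varphi(z)=e^{az-a^{2}/2}$ be the density of $\cN(a,1)$ with respect to $\cN(0,1)$, and put $\varphi_{L}=\min(\varphi,L)$. By Proposition~\ref{prop:clt},
\begin{equation}\label{eq:square}
 \|p_{t}-\varphi_{L}(F)\|_{L^{2}}^{2}=\Tr e^{-2t\Delta}-2\E[\varphi_{L}(\xi)\varphi(\xi)]+\E[\varphi_{L}(\xi)^{2}]+o(1).
\end{equation}
The left-hand side is nonnegative and $\E[\varphi(\xi)^{2}]=e^{a^{2}}$. Letting $L\to\infty$ we get $\liminf\Tr e^{-2t\Delta}\geq e^{a^{2}}$. With Proposition~\ref{prop:upper} this proves Theorem~\ref{thm:trace}.

The limit of~(\ref{eq:square}) is therefore $\E[(\varphi-\varphi_{L})(\xi)^{2}]$, which tends to $0$ as $L\to\infty$. Moreover, $\|\varphi_{L}(F)-1\|_{L^{1}}\to\E|\varphi_{L}(\xi)-1|$. It follows that
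\begin{equation}
 d(t)\longrightarrow\tfrac12\E|\varphi(\xi)-1|=2\Phi(a/2)-1 .
\end{equation}
The function $d$ is nonincreasing, and $a(\cdot)$ decreases continuously from $\sqrt D$ to $0$. By comparison we obtain $d(t)\to0$ when $a(t)\to0$, and $d(t)\to1$ when $a(t)\to\infty$. Every sequence of times has a subsequence along which $a(t)$ converges in $[0,\infty]$, so~(\ref{eq:profile}) holds.

Part 2) of Theorem~\ref{thm:cutoff} is part 1) of Lemma~\ref{lem:x} at $t=t_{*}$.

Finally, let $G'$ be a compact connected group with Lie algebra $\fg$. It is covered by $\tilde G$, and it covers the quotient $G_{\op{ad}}$ of $G$ by its center. Covering maps do not increase the total variation distance. The center of $G$ consists of scalars, so $T(g)=\sqrt{2\beta N}\,|\Tr Bg|$ is a function on $G_{\op{ad}}$. We have $T\geq F$, and $\int T^{2}dg\le2$ by~(\ref{eq:schur}). Using the event $\{T\geq a/2\}$ for the lower bound, we see that if $a(t)\to a\in(0,\infty)$, then on $G'$,
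\begin{equation}
 \Phi(a/2)-8a^{-2}\le\liminf d(t)\le\limsup d(t)\le2\Phi(a/2)-1 .
\end{equation}
Since $a(t_{*}-u/\gamma)\geq e^{u}$ and $a(t_{*}+u/\gamma)\le e^{-u}$, part 3) follows by monotonicity.
\end{proof}

The horizontal Laplacian is the limit as $\theta\to0$ of the operators $\Delta^{\theta}=\Delta_{\fm}+\theta\Delta_{\fh}$. For $0<\theta\le1$ these are the Laplacians of left-invariant Riemannian metrics, and our results are uniform in $\theta$.

\begin{proposition}\label{prop:riem}
Let $\theta\in[0,1]$ depend arbitrarily on $(G,H)$. Then Theorems~\ref{thm:eigen}, \ref{thm:trace} and~\ref{thm:cutoff} hold for $\Delta^{\theta}$, with $\gamma$ and $a(t)$ defined by means of $\Delta^{\theta}_{V}$.
\end{proposition}
\begin{proof}
We have $\Delta^{\theta}=(1-\theta)\Delta+\theta\Delta_{\fg}$, so its lowest eigenvalue on $V$ is $\gamma^{\theta}=(1-\theta)\gamma+\theta c_{0}$. As $\gamma\le\gamma^{\theta}\le c_{0}$ and the corresponding eigenspace contains $W$, Lemma~\ref{lem:gamma} remains valid. Inequality~(\ref{eq:eigen}) for $\Delta^{\theta}$ is a convex combination of the inequalities for $H$ and for the trivial subgroup.

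The form of $\Delta$ is used in only two other places. In Step 3 of the proof of Proposition~\ref{prop:upper} one replaces $\Delta_{\fh}$ by $(1-\theta)\Delta_{\fh}$, for which the error is still at most $k^{2}$. In~(\ref{eq:q}) one adds to the family $X$ an orthonormal basis of $\fh$ multiplied by $\sqrt\theta$. Then $\Pi$ becomes a linear contraction instead of a projection, and all the estimates are unchanged.
\end{proof}

\section{Cutoff and parallel transport}\label{sec:examples}
We conclude by computing $a(t)$ in three families of examples.

\subsection*{(a) Spheres and real Grassmannians}
Let $G=\SO(N)$ and $H=\SO(p)\times\SO(q)$, where $p+q=N$ and $1\le p\le q$. In the canonical basis of $\R^{N}$, an orthonormal basis of $\fm$ consists of the matrices $(E_{ij}-E_{ji})/\sqrt2$ with $i\le p<j$. Thus $\Delta_{V}$ is $q/2$ on $\C^{p}$ and $p/2$ on $\C^{q}$, and
\begin{equation}
 \gamma=\frac p2,\qquad a(t)^{2}=N(qe^{-pt}+pe^{-qt}),\qquad t_{*}=\frac{2\log N+O(1)}{p}.
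\end{equation}
For $p=1$ the group $G$ is the oriented orthonormal frame bundle of the unit sphere, and $-\Delta$ is half of Bochner's horizontal Laplacian. It generates parallel transport along the standard Brownian motion. Since $a(2\log N+c)^{2}\to e^{-c}$, Theorem~\ref{thm:sphere} follows from Theorem~\ref{thm:cutoff}.

\subsection*{(b) Irreducible subgroups}
Suppose that no nonzero proper subspace of $V$ is stable under both $\fh$ and $J$. This covers the symmetric spaces $\SU(n)/\SO(n)$, $\SU(2n)/\Sp(n)$, $\SO(2n)/\op U(n)$ and $\Sp(n)/\op U(n)$. Then $W=V$, and
\begin{equation}
 \gamma=\frac{\dim G/H}{N},\qquad t_{*}=\frac{N\log D}{2\dim G/H},\qquad d(t_{*}+c/\gamma)\longrightarrow2\Phi(\tfrac12e^{-c})-1 .
\end{equation}

\subsection*{(c) A second-order shift}
Let $G=\SO(N)$ and $H=\SO(n)$, with $n=\lfloor N\log\log N/\log N\rfloor$. Then $\gamma=\frac12(N-n)$ and
\begin{equation}
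 a(t)^{2}=Ne^{-2\gamma t}\big(n+(N-n)e^{-(n-1)t}\big).
\end{equation}
Theorem~\ref{thm:cutoff} gives $t_{*}\sim2N^{-1}\log N$, so $e^{-(n-1)t_{*}}=(\log N)^{-2+o(1)}$ and the first term in the bracket dominates. We obtain $\gamma t_{*}=\log N-(\frac12+o(1))\log\log N$. The error term in part 2) of Theorem~\ref{thm:cutoff} is therefore of the best possible order.

\end{document}
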